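\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mff}{{\mathfrak f}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\mx}{{\bf x}}
\newcommand{\mj}{{\bf j}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The sharp scaling in the dynamic capillarity limit]{The sharp scaling in the vanishing dynamic capillarity limit with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\eps,\delta\to0$ in the dynamic capillarity equation
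$$
\pa_t u+\ddiv\mff_\eps(\mx,u)=\eps\Delta u+\delta\Delta\pa_t u,\qquad \mx\in\R^d .
$$
Here $\mff_\eps$ approximates a flux $\mff$ which may be discontinuous in $\mx$ and whose divergence is a measure. Suppose that $\mff$ is non-degenerate and that $\sup_\lambda(|\mff_\eps|+|\pa_\lambda\mff_\eps|)$ is bounded in $L^1\cap L^p$, $2<p\le\infty$. We prove that the solutions are strongly precompact if
$$
\delta=O\big(\eps^{2+2/(p-2)}\big),
$$
whatever the scale at which the flux is regularized. With $o$ in place of $O$, the limits satisfy an entropy inequality. For $d\ge2$, both conditions are necessary in this class of approximations. Sufficiency follows from a new estimate of the capillary flux and velocity averaging. Necessity is shown by constructing exact time-periodic solutions which carry non-entropic shocks.
\end{abstract}
\maketitle

\section{Introduction and Notation}

When capillarity is neglected, the Darcy law and the mass balance for two-phase flow in a porous medium lead to the Buckley--Leverett equation $\pa_tS+\pa_xf(S)=0$ for the saturation $S$. Its entropy solutions do not show the saturation overshoot seen in experiments. Hassanizadeh and Gray \cite{HG} let the capillary pressure depend on $\pa_tS$. After linearization of the higher order terms this gives
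$$
\pa_tS+\pa_xf(S)=\eps\pa_{xx}S+\delta\pa_{xx}\pa_tS ,
$$
and van Duijn, Peletier and Pop \cite{vDPS} found that overshoot and non-classical shocks do appear when $\delta$ is of order $\eps^2$.

In a heterogeneous medium the flux depends on the position, in general discontinuously. We therefore consider the conservation law
\begin{equation}\label{cl}
\pa_tu+\ddiv\mff(\mx,u)=0,\qquad t>0,\quad \mx\in\R^d,
\end{equation}
and its approximation
\begin{equation}\label{vc}
\pa_tu_\eps+\ddiv\mff_\eps(\mx,u_\eps)=\eps\Delta u_\eps+\delta\Delta\pa_tu_\eps,\qquad u_\eps|_{t=0}=u_0^\eps .
\end{equation}
Throughout, $\eps$ runs through a sequence tending to zero, and $0<\delta=\delta(\eps)\to0$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and set
$$
g_\eps(\mx,\lambda)=\ddiv_\mx\mff_\eps(\mx,\lambda),\qquad
b_\eps(\mx)=\sup_{\lambda\in\R}\big(|\mff_\eps(\mx,\lambda)|+|\pa_\lambda\mff_\eps(\mx,\lambda)|\big).
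$$
The family $(\mff_\eps,u_0^\eps)$ is called \emph{admissible} if
\begin{itemize}
\item[(C1)] $\mff_\eps\in C^1(\R^{d+1};\R^d)$, $\mff_\eps\to\mff$ in $L^1_{loc}(\R^{d+1})$, and $(\pa_\lambda\mff_\eps)$ is bounded in $L^q_{loc}(\R^{d+1})$ for some $q>1$;
\item[(C2)] $\int\sup_\lambda|g_\eps|\,d\mx+\iint|g_\eps|\,d\mx\,d\lambda\le C$;
\item[(C3)] each $b_\eps$ is bounded, and $(b_\eps)$ is bounded in $L^1(\R^d)$ and uniformly integrable;
\item[(C4)] $\|u_0^\eps\|_2^2+\delta\|\nabla u_0^\eps\|_2^2\le C$.
\end{itemize}
It is called \emph{$p$-admissible} if, in addition, $(b_\eps)$ is bounded in $L^p(\R^d)$.

Limits with competing diffusion and dispersion go back to Schonbek \cite{Sch}; see \cite{HT,KL} for smooth fluxes in several dimensions. For discontinuous fluxes, dispersion of Korteweg--de Vries type was treated in \cite{HKM}, and dynamic capillarity in one dimension in \cite{CREM}.

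Our starting point is the work of Graf, Kunzinger, Mitrovi\'c and Vujadinovi\'c \cite{GKMV}. They assume that $\mff\in L^1\cap L^q$, $\pa_\lambda\mff\in L^q$, $\sup_\lambda|\pa_\lambda\mff|\in L^1$, and $|\ddiv_\mx\mff|\le\mu_0(\mx)/(1+|\lambda|^{1+\beta})$ with $\beta>0$ and a finite measure $\mu_0$. Their $\mff_\eps$ is a mollification of $\mff$ at a scale $n=n(\eps)$, cut off at infinity. Since $\sup_\lambda|\mff|\le\int|\mff|\,d\lambda+\sup_\lambda|\pa_\lambda\mff|$, these fluxes satisfy (C1)--(C3). For non-degenerate $\mff$, the main theorem of \cite{GKMV} gives strong precompactness if
\begin{equation}\label{old}
\sqrt\delta=o(\eps n^{d+2}),\quad\text{or if}\quad \pa_\lambda\mff\in L^\infty,\ \ \delta=O(\eps^2),\ \ \delta=o(\eps n^{d+4}).
\end{equation}
Thus the interfaces of the medium have to be smeared over a length much larger than the capillary length $\sqrt\delta$. Karlsen, Kunzinger and Mitrovi\'c \cite{KKM} later studied a stochastic version of \eqref{vc} on compact manifolds, with general approximating fluxes. They need only $\delta=O(\eps^2)$, but they assume that $\pa_\lambda\mff_\eps$ is uniformly bounded and that $g_\eps\equiv0$. The latter excludes a jump of the normal flux across an interface.

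We remove the regularization scale without assuming $g_\eps\equiv0$, we allow unbounded coefficients, and we determine the exact relation between $\delta$ and $\eps$. It is governed by the exponent
$$
\gamma_p=2+\frac2{p-2}\quad(2<p<\infty),\qquad\gamma_\infty=2 .
$$

To state the results, put $Q(\mx,u,\lambda)=\sgn(u-\lambda)(\mff(\mx,u)-\mff(\mx,\lambda))$. Let $g$ be the density of the absolutely continuous part of the measure $\ddiv_\mx\mff$. Passing to a subsequence, let $\sigma$ be the weak-$*$ limit of $|g_\eps-g|$ in the measures on $\R^{d+1}$. The \emph{entropy inequality} is
\begin{equation}\label{ent}
\pa_t|u-\lambda|+\ddiv Q(\mx,u,\lambda)+\sgn(u-\lambda)g(\mx,\lambda)\le\sigma\quad\text{in }\mathcal D'(\R^+\times\R^d\times\R).
\end{equation}
For mollification with a non-negative kernel, $\sigma$ is the variation of the singular part of $\ddiv_\mx\mff$. Then \eqref{ent} is Panov's entropy condition \cite{Pan}, integrated in $\lambda$. For $\sigma=0$ it is Kruzhkov's condition \cite{Kru}.

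\begin{theorem}\label{T1}
Let $d\ge1$ and $2<p\le\infty$, and let $(\mff_\eps,u_0^\eps)$ be $p$-admissible.
\begin{itemize}
\item[(i)] If $\delta=O(\eps^{\gamma_p})$ and $\mff$ is non-degenerate (Definition \ref{nd}), then $(u_\eps)$ is precompact in $L^1_{loc}([0,\infty)\times\R^d)$. Its limit points are weak solutions of \eqref{cl}.
\item[(ii)] If $\delta=o(\eps^{\gamma_p})$ and $\delta\|\nabla u_0^\eps\|_2^2\to0$, then every $L^1_{loc}$ limit point of $(u_\eps)$ satisfies \eqref{ent}.
\item[(iii)] In the situation of {\rm(ii)}, suppose that $\mff\in C^1$, that $\nabla_\mx\mff$ is bounded, and that $g_\eps\to g$ and $u_0^\eps\to u_0$ in $L^1_{loc}$. Then the whole family converges in $L^1_{loc}$ to the entropy solution with datum $u_0$, whether or not $\mff$ is non-degenerate.
\end{itemize}
\end{theorem}

One might expect $\delta=O(\eps^2)$ to suffice for all admissible families. This is false, and the conditions on $\delta$ in (i) and (ii) cannot be relaxed at all.

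\begin{theorem}\label{T2}
Let $d\ge2$ and $2<p\le\infty$. There is a non-degenerate flux $\mff$ in the Schwartz class with the following properties, for every choice of $\delta(\eps)\to0$.
\begin{itemize}
\item[(i)] If $\delta$ is not $O(\eps^{\gamma_p})$, then along a subsequence there is a $p$-admissible family with limit flux $\mff$ whose solutions are uniformly bounded but have no limit point in $L^1_{loc}$.
\item[(ii)] If $\delta$ is not $o(\eps^{\gamma_p})$, then along a subsequence there is a $p$-admissible family with limit flux $\mff$ such that $u_0^\eps$ converges in $L^2$, $\delta\|\nabla u_0^\eps\|_2^2\to0$, and $u_\eps$ converges strongly to a weak solution which violates \eqref{ent}.
\end{itemize}
\end{theorem}

Since $\gamma_p\to\infty$ as $p\downarrow2$, no power law $\delta=\eps^\gamma$ gives compactness for all $2$-admissible families. Theorem \ref{main} gives a criterion which needs no $L^p$ bound; it improves the first condition in \eqref{old} to $\sqrt\delta=O(\eps n^d)$.

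Theorem \ref{T2} shows optimality within the class of Theorem \ref{T1}. The fluxes in the examples are not mollifications of $\mff$, and in part (i) the data converge only weakly. We do not decide whether the thresholds improve if these two features are excluded, nor do we claim optimality for $d=1$.

Section 2 deals with the solvability of \eqref{vc}. Section 3 contains the main estimate and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 4.

\section{Existence and uniqueness for the pseudo-parabolic problem}

Let $P_\delta=(1-\delta\Delta)^{-1}$ and $P=P_1$. The operator $P$ is convolution with the Bessel kernel $G$, which satisfies
\begin{equation}\label{G}
\int\big(G(y)+|\nabla G(y)|\big)e^{|y|/2}\,dy<\infty .
\end{equation}
On $H^1$ and $H^{-1}$ we use the dual Hilbert norms
$$
\|\phi\|_{(\delta)}^2=\|\phi\|_2^2+\delta\|\nabla\phi\|_2^2,\qquad\|W\|_*^2=\langle W,P_\delta W\rangle .
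$$

\begin{lemma}\label{ex}
For an admissible family, \eqref{vc} has a unique solution $u_\eps$ in $C^1([0,\infty);H^1(\R^d))$. For every $T>0$,
\begin{gather}
\sup_{t\le T}\|u_\eps(t)\|_{(\delta)}^2+\eps\int_0^T\|\nabla u_\eps\|_2^2\,dt\le C_T,\label{en}\\
\delta\int_0^T\|\nabla\pa_tu_\eps\|_2^2\,dt\le\eps\|\nabla u_0^\eps\|_2^2+\int_0^T\|\ddiv\mff_\eps(\cdot,u_\eps)\|_*^2\,dt.\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
The equation reads $\pa_tu=P_\delta(\eps\Delta u-\ddiv\mff_\eps(\cdot,u))$. Since $b_\eps\in L^2\cap L^\infty$, the right-hand side is a globally Lipschitz map of $H^1$ into itself. This gives existence and uniqueness.

The field $\int_0^{u_\eps}\mff_\eps(\mx,\lambda)\,d\lambda$ is integrable. So is its divergence, which equals $\mff_\eps(\mx,u_\eps)\cdot\nabla u_\eps+\int_0^{u_\eps}g_\eps\,d\lambda$. Testing \eqref{vc} with $u_\eps$ therefore gives
$$
\frac12\frac d{dt}\|u_\eps\|_{(\delta)}^2+\eps\|\nabla u_\eps\|_2^2=-\int\!\!\int_0^{u_\eps}g_\eps\,d\lambda\,d\mx\le C,
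$$
which proves \eqref{en}. Testing with $\pa_tu_\eps$, as in \cite{GKMV}, gives
$$
\|\pa_tu_\eps\|_{(\delta)}^2+\frac\eps2\frac d{dt}\|\nabla u_\eps\|_2^2\le\frac12\|\ddiv\mff_\eps(\cdot,u_\eps)\|_*^2+\frac12\|\pa_tu_\eps\|_{(\delta)}^2,
$$
which proves \eqref{en2}.
\end{proof}

\section{Vanishing capillarity limit}

We prove Theorem \ref{T1} in a more general form. Define
$$
\Theta_\eps=\inf_{M>0}\Big(\frac{\delta M^2}{\eps^2}+\frac1\eps\int_{\{b_\eps>M\}}\sup_\lambda|\mff_\eps|^2\,d\mx\Big).
$$

\begin{theorem}\label{main}
The three statements of Theorem \ref{T1} hold for every admissible family if $\delta=O(\eps^{\gamma_p})$ is replaced by $\Theta_\eps=O(1)$, and $\delta=o(\eps^{\gamma_p})$ by $\Theta_\eps\to0$.
\end{theorem}

This contains Theorem \ref{T1}. For $p=\infty$, take $M=\sup_\eps\|b_\eps\|_\infty$. For $p<\infty$, the integral is at most $M^{2-p}\|b_\eps\|_p^p$, and we take $M=(\eps/\delta)^{1/p}$. In both cases
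$$
\Theta_\eps\le C\big(\delta/\eps^{\gamma_p}\big)^{1-2/p}.
$$

\begin{definition}\label{nd}
The flux $\mff$ is \emph{non-degenerate} if, for almost every $\mx$ and every $(\xi_0,\xi)\in\R^{1+d}\setminus\{0\}$, the set $\{\lambda:\xi_0+\xi\cdot\pa_\lambda\mff(\mx,\lambda)=0\}$ has measure zero.
\end{definition}

We use the velocity averaging theorem of Lazar and Mitrovi\'c \cite{LM}, in its local form for bounded sequences; see also \cite[Theorem 3.3]{GKMV} and \cite{EKM}.

\begin{theorem}\label{va}
Let $\mff$ be non-degenerate, with $\pa_\lambda\mff\in L^q_{loc}$ for some $q>1$. Let $(h_k)$ be bounded in $L^\infty(\R^+\times\R^d\times\R)$ and satisfy
$$
\pa_th_k+\ddiv(h_k\pa_\lambda\mff)=\pa_\lambda^2G_k,
$$
where $(G_k)$ is precompact in $W^{-1,s}_{loc}(\R^+\times\R^d\times\R)$ for some $s>1$. Then $(\int\rho h_k\,d\lambda)$ is precompact in $L^1_{loc}(\R^+\times\R^d)$ for every $\rho\in C_c^\infty(\R)$.
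\end{theorem}

The main point is to estimate the right-hand side of \eqref{en2} using only the $L^1$ norm of $g_\eps$.

\begin{lemma}\label{key}
For all $u\in H^1(\R^d)$ and $M>0$, with $C$ depending only on $d$,
$$
\delta\|\ddiv\mff_\eps(\cdot,u)\|_*^2\le C\Big(\delta M^2\|\nabla u\|_2^2+\int_{\{b_\eps>M\}}\sup_\lambda|\mff_\eps|^2+\sqrt\delta\,M\int\sup_\lambda|g_\eps|\Big).
$$
\end{lemma}

\begin{proof}
Put $r=\sqrt\delta$ and $W=\ddiv\mff_\eps(\cdot,u)$. Let $E^2$ be the sum of the first two terms in the bracket. We split $W$ in two different ways and pair the two splittings.

Take a partition of unity $(\psi_j)$ with $|\nabla\psi_j|\le C/r$, subordinate to cubes $R_j$ of side $2r$ with bounded overlap. Let $c_j$ be the mean of $u$ over $R_j$. Then $W=W_1+W_2$, where
$$
\langle W_1,\phi\rangle=-\sum_j\int\big(\mff_\eps(\mx,u)-\mff_\eps(\mx,c_j)\big)\cdot\nabla(\psi_j\phi)\,d\mx,\qquad W_2=\sum_j\psi_jg_\eps(\cdot,c_j).
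$$
The difference of the fluxes is at most $M|u-c_j|$ where $b_\eps\le M$, and at most $2\sup_\lambda|\mff_\eps|$ elsewhere. By the Poincar\'e inequality on each $R_j$,
$$
|\langle W_1,\phi\rangle|\le CE\big(\|\nabla\phi\|_2+r^{-1}\|\phi\|_2\big).
$$
Hence $r\|W_1\|_*\le CE$. Also $\|W_2\|_1\le\int\sup_\lambda|g_\eps|$.

Next, write $W=W_3+W_4$, where $W_3$ and $W_4$ are the divergences of $\mff_\eps(\cdot,u)1_{\{b_\eps>M\}}$ and $\mff_\eps(\cdot,u)1_{\{b_\eps\le M\}}$. Then $r\|W_3\|_*\le E$. By \eqref{G} and scaling, $\|P_\delta W_4\|_\infty\le CM/r$.

Since $W_2\in H^{-1}\cap L^1$ and $P_\delta W_4\in H^1\cap L^\infty$, their duality pairing is an integral. Therefore
$$
r^2(W-W_1,W-W_3)_*=r^2\int W_2\,P_\delta W_4\,d\mx\le CrM\int\sup_\lambda|g_\eps|.
$$
The left-hand side is at least $\frac12r^2\|W\|_*^2-CE^2$, and the lemma follows.
\end{proof}

Insert this into \eqref{en2}, use \eqref{en} and (C2), and optimize in $M$. We obtain
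\begin{equation}\label{cap}
\frac{\delta^2}\eps\int_0^T\|\nabla\pa_tu_\eps\|_2^2\,dt\le\delta\|\nabla u_0^\eps\|_2^2+C_T\big(\Theta_\eps+\Theta_\eps^{1/2}\big).
\end{equation}
Let $\mj_\eps=\eps\nabla u_\eps+\delta\nabla\pa_tu_\eps$. If $\Theta_\eps=O(1)$, then \eqref{en} and \eqref{cap} show that, on $(0,T)\times\R^d$,
\begin{equation}\label{j}
\mj_\eps\to0\text{ in }L^2,\qquad(\mj_\eps\cdot\nabla u_\eps)\text{ is bounded in }L^1.
\end{equation}

We also need two consequences of (C1) and (C3). First, $|\mff|+|\pa_\lambda\mff|\le b$, where $b\in L^1(\R^d)$ is a weak $L^1_{loc}$ limit point of $(b_\eps)$. Second, for $0<\alpha<1$,
$$
\sup_{|\lambda|\le R}|\mff_\eps-\mff|\le\frac1\alpha\int_{-R-1}^{R+1}|\mff_\eps-\mff|\,d\lambda+\alpha(b_\eps+b).
$$
This gives the first of the limits
\begin{equation}\label{unif}
\sup_{|\lambda|\le R}|\mff_\eps-\mff|\to0,\qquad\mff_\eps(\mx,u_\eps)-\mff(\mx,u_\eps)\to0\qquad\text{in }L^1_{loc}.
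\end{equation}
The second follows from the first, from \eqref{en}, and from the uniform integrability of $(b_\eps)$.

\begin{lemma}[Kinetic formulation]\label{kin}
Let $h_\eps=\sgn(u_\eps-\lambda)$, and define $Q_\eps$ like $Q$, with $\mff_\eps$ in place of $\mff$. Then, in $\mathcal D'(\R^+\times\R^d\times\R)$,
\begin{equation}\label{id}
\pa_t|u_\eps-\lambda|+\ddiv Q_\eps(\mx,u_\eps,\lambda)+h_\eps g_\eps=\ddiv(h_\eps\mj_\eps)+\pa_\lambda(h_\eps\,\mj_\eps\cdot\nabla u_\eps).
\end{equation}
If $\Theta_\eps=O(1)$, then $(h_\eps)$ satisfies an equation of the form required in Theorem \ref{va}.
\end{lemma}

\begin{proof}
Given $\rho\in C_c^\infty(\R)$, multiply $\pa_tu_\eps+\ddiv\mff_\eps(\mx,u_\eps)=\ddiv\mj_\eps$ by $\int\rho h_\eps\,d\lambda$. This is a smooth bounded function of $u_\eps$ with derivative $2\rho(u_\eps)$. The chain rule gives \eqref{id} tested with $\rho$.

Now differentiate \eqref{id} in $\lambda$. With $\Gamma_\eps=\int_0^\lambda h_\eps\,\pa_\lambda(\mff-\mff_\eps)\,d\lambda'$, we get
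$$
\pa_th_\eps+\ddiv(h_\eps\pa_\lambda\mff)=\pa_\lambda\ddiv(\Gamma_\eps-h_\eps\mj_\eps)+\pa_\lambda(h_\eps g_\eps)-\pa_\lambda^2(h_\eps\,\mj_\eps\cdot\nabla u_\eps).
$$
The family $(\Gamma_\eps)$ is bounded in $L^q_{loc}$, and $|\Gamma_\eps|\le4\sup_{|\lambda'|\le|\lambda|}|\mff-\mff_\eps|$. Fix $1<s<\min\{q,\frac{d+2}{d+1}\}$. By \eqref{j} and \eqref{unif}, $\Gamma_\eps-h_\eps\mj_\eps\to0$ in $L^s_{loc}$. Taking primitives in $\lambda$, we write the right-hand side as $\pa_\lambda^2G_\eps$. Here $G_\eps$ is the sum of a term tending to zero in $W^{-1,s}_{loc}$ and a term bounded in $L^1_{loc}$. The latter is precompact in $W^{-1,s}_{loc}$ by the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{kin} and Theorem \ref{va}, the averages $\int\rho h_\eps\,d\lambda$ are precompact in $L^1_{loc}$. Since $|h_\eps|\le1$, this extends to $\rho=\frac12 1_{(-l,l)}$, for which the average is the truncation of $u_\eps$ at height $l$. By \eqref{en}, this truncation differs from $u_\eps$ by at most $C_T/l$ in $L^1((0,T)\times\R^d)$. So $(u_\eps)$ is precompact. By \eqref{j} and \eqref{unif}, its limit points solve \eqref{cl}.

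(ii) Test \eqref{id} with $\varphi(t,\mx,\lambda)\ge0$. The last term gives
$$
-2\iint\varphi(t,\mx,u_\eps)\,\mj_\eps\cdot\nabla u_\eps\le2\sup\varphi\int_0^T\delta\|\nabla\pa_tu_\eps\|_2\|\nabla u_\eps\|_2\,dt,
$$
and this bound tends to zero by \eqref{en} and \eqref{cap}. Moreover, $h_\eps g_\eps\ge h_\eps g-|g_\eps-g|$. The other terms converge by \eqref{j} and \eqref{unif}, and we obtain \eqref{ent}.

(iii) We follow \cite{Kru,DiP}. Let $\nu$ be a Young measure generated by a subsequence of $(u_\eps)$. Repeat the proof of (ii) with test functions that need not vanish at $t=0$. Then concentrate them in $\lambda$, using an even kernel and the continuity of $g$. For every $\lambda\in\R$ we get
$$
\pa_t\langle\nu,|\cdot-\lambda|\rangle+\ddiv\langle\nu,Q(\mx,\cdot,\lambda)\rangle+\langle\nu,\sgn(\cdot-\lambda)\rangle g(\mx,\lambda)\le0,
$$
with initial value $|u_0-\lambda|$. Approximating $u_0$ by step functions, we deduce that $\langle\nu_{t,\mx},|\cdot-u_0(\mx)|\rangle\to0$ in $L^1_{loc}$ as $t\to0$ outside a null set.

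Let $\nu'$ be another such Young measure, or the Dirac measure at an entropy solution in $L^\infty_{loc}([0,\infty);L^2)$ with datum $u_0$. Double the variables with the test function $\varphi(t,\mx)\omega_\alpha(t-t')\omega_\alpha(z)$, where $z=\mx-\mx'$ and $\omega_\alpha$ denotes a mollifier. The terms without derivatives of $\varphi$ are $\varphi\,\omega_\alpha(t-t')$ times
$$
\big(Q(\mx,k,k')-Q(\mx',k,k')\big)\cdot\nabla\omega_\alpha(z)+\sgn(k-k')\big(g(\mx',k)-g(\mx,k')\big)\omega_\alpha(z),
$$
integrated against $\nu_{t,\mx}(dk)\,\nu'_{t',\mx'}(dk')$. As $\nabla_\mx\mff$ is bounded and continuous, we may replace this expression by
$\sum_{i,j}\pa_{x_j}Q_i(\mx,k,k')\,\pa_{z_i}(z_j\omega_\alpha(z))$, with an error whose integral vanishes as $\alpha\to0$. The kernels $\pa_{z_i}(z_j\omega_\alpha)$ are bounded in $L^1$ and have zero integral, and $\nabla_\mx Q$ is bounded and continuous. By continuity of translations, these terms tend to zero. Hence
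$$
\pa_t\langle\nu\otimes\nu',|k-k'|\rangle+\ddiv\langle\nu\otimes\nu',Q\rangle\le0 .
$$
Since $|Q|\le2b\in L^1(\R^d)$, we may let the spatial test function tend to $1$. The initial condition then gives $\langle\nu\otimes\nu',|k-k'|\rangle=0$. Thus all these measures equal one Dirac mass, which proves uniqueness and strong convergence.
\end{proof}

\begin{remark}
Consider the mollified fluxes of \cite{GKMV}. Then $\|b_\eps\|_\infty\le Cn^{-d}$, so $\Theta_\eps$ is bounded if $\sqrt\delta=O(\eps n^d)$. If $\mff$ is bounded, the choice $M=1/\eps$ shows that $\delta=O(\eps^4)$ suffices for every $n$. If $\mff$ and $\pa_\lambda\mff$ are both bounded, $\delta=O(\eps^2)$ suffices for every $n$.

Finally, suppose only that $\pa_\lambda\mff_\eps$ is uniformly bounded. In place of Lemma \ref{key} one can then use $\|W\|_*^2\le\|W\|_2^2\le C(\|\nabla u\|_2^2+n^{-d})$. This gives \eqref{j}, and hence (i), for $\delta=O(\eps^2)$ and $\delta=O(\eps n^d)$, which improves the second condition in \eqref{old}.
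\end{remark}

\section{Optimality of the scaling}

We first explain the idea. For the flux $\sin\lambda$, a standing jump from $0$ to $2\pi$ is a weak solution which dissipates no $L^2$ energy but violates the entropy condition. If a fast harmonic oscillation of amplitude $j$ is superposed, the flux averages to $J_0(j)\sin\lambda$, where $J_0$ is the Bessel function. So the averaged flux vanishes where $j$ is a zero of $J_0$, an effect known in physics as dynamic localization \cite{DK}. We place the jump there. The capillarity term sustains such oscillations in cells of size $\sqrt\delta$, provided the velocity in the cells is much larger than $\eps/\sqrt\delta$. Channelling the flow through these cells has a cost in $L^p$, and this cost produces $\gamma_p$.

Let $r=\sqrt\delta$ and $v\ge1$. Set $y=(y_1,y')=\mx/r$, $s=vt/r$ and $\kappa=\eps/(vr)$. For $\mff_\eps=vF(y,\lambda)$ and $u_\eps=U(s,y)$, equation \eqref{vc} becomes
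$$
\pa_sU+\ddiv F(y,U)=\kappa\Delta U+\Delta\pa_sU .
$$
A bar denotes the mean over $s\in\T=\R/2\pi\mathbb Z$, and $IW$ denotes the mean-free primitive of $W-\overline W$. For $U=m(y)+V(s,y)$ with $\overline V=0$, the equation splits into
\begin{equation}\label{split}
V+IP\ddiv F(y,U)+\kappa I(1-P)V=0,\qquad\ddiv\big(\overline{F(y,U)}-\kappa\nabla m\big)=0.
\end{equation}
We write $\|V\|=\sup_s\|V(s)\|_{H^1}$. The operator $P\ddiv$ is bounded from $L^2$ to $H^1$, from $L^\infty$ to $C^{1/2}$, and from $C^{k+1/2}$ to $C^{k+3/2}$. Constants named $C_0$ depend only on $d$.

\begin{lemma}[One oscillator]\label{one}
There is a radial $\chi\in C_c^\infty(\{|y|<1\})$ with the following property. For the divergence-free field $B=\chi(y)(-y_2,y_1,0,\dots,0)$, the compact self-adjoint operator $\mathcal T=-iP\ddiv(B\,\cdot)$ on $H^1(\R^d;\mathbb C)$ has norm $1$, and $\pm1$ are simple eigenvalues. An eigenfunction for $1$ is $Z=\phi(|y|)(y_2-iy_1)^l$, with $l\ge1$, $\phi$ real and $\phi(0)\ne0$.
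\end{lemma}

\begin{proof}
Start with any radial $\chi\ge0$ in this class with $\chi(0)>0$. Then $\mathcal T=-iP\chi\pa_\vartheta$, where $\vartheta$ is the angle in the $(y_1,y_2)$-plane. Let $\mathcal Y$ be a spherical harmonic of degree $k$ with $-i\pa_\vartheta\mathcal Y=l\mathcal Y$, so that $|l|\le k$. The functions $w(|y|)\mathcal Y(y/|y|)$ form an invariant subspace, on which the Rayleigh quotient is
$$
l\int\chi|w|^2\,dy\Big/\int\Big(|w'|^2+|w|^2+\frac{k(k+d-2)}{|y|^2}|w|^2\Big)dy.
$$
For $l>0$ its maximum is strictly decreasing in $k$. So the top eigenspace is spanned by finitely many $H^1$-normalized functions $Z_l=\phi_l(|y|)(y_2-iy_1)^l$. Each $\phi_l$ is the regular solution of a radial differential equation. It is therefore unique up to a factor, can be taken real, and has $\phi_l(0)\ne0$.

Replacing $\chi$ by $\chi+t\chi_1$ moves the eigenvalue of $Z_l$ by $t\,l\int\chi_1|Z_l|^2+O(t^2)$. The $Z_l$ vanish to different orders at the origin. Hence these slopes are distinct if $\chi_1\ge0$ is radial, non-zero and supported close to $0$. The top eigenvalue is then simple for small $t>0$. The spectrum is symmetric by complex conjugation, and it remains to multiply $\chi$ by a constant.
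\end{proof}

The function $Z$ is smooth and $O(e^{-|y|/2})$, and $\phi$ vanishes on no interval. So there is $a>3$ such that $Z\neq0$ and $\pa_1|Z|<0$ at $ae_1$. We normalize $Z$ so that $|Z(ae_1)|$ is the first zero of $J_0$. Then $V_\circ=\operatorname{Re}(Ze^{-is})$ solves $V_\circ+IP\ddiv(BV_\circ)=0$, and
\begin{equation}\label{bessel}
\overline{\cos V_\circ}=J_0(|Z|)\ \text{ vanishes at $ae_1$, with non-zero $y_1$-derivative.}
\end{equation}
Fix $\tilde B=\tilde\chi(|y|)y\in C_c^\infty(\{|y|<1\})$ with $\int\tilde B\cdot\nabla|Z|^2\ne0$. Define
$$
\Lambda W=\Big(\iint W\,(1-\Delta)V_\circ\,dy\,ds,\ \iint W\,(1-\Delta)\pa_sV_\circ\,dy\,ds\Big).
$$
This involves only the values of $W$ for $|y|\le1$. A superscript $z$ denotes translation to the centre $z$.

We now couple many oscillators, with bounds independent of their number, in the spirit of \cite{MA}. Let $\mathcal X$ be the space of bounded continuous functions on $\T\times\R^d$ with $\overline V=0$. In the next lemma all distances are in supremum norms.

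\begin{lemma}[Many oscillators]\label{many}
There are $\tau_0,R_0>0$, depending only on $d$, such that the following holds for $\tau\le\tau_0$. Let $Y\subset\R^d$ be finite and $D$-separated, with $e^{-D/4}\le\tau$. Let $0\le\kappa\le\tau$, and let $S(y,\lambda)$ be smooth with $|S|+|\pa_\lambda S|\le\tau$. Consider, for $(V,\alpha,\beta)\in\mathcal X\times\R^Y\times\R^Y$, the system
\begin{equation}\label{sys}
\begin{gathered}
V+IP\ddiv\Big(\sum_{z\in Y}\big((1+\alpha_z)B^z+\beta_z\tilde B^z\big)V+S(y,V)\Big)+\kappa I(1-P)V=0,\\
\Lambda^z(V-V_\circ^z)=0\quad(z\in Y).
\end{gathered}
\end{equation}
It has exactly one solution in the ball of radius $R_0$ about $(\sum_zV_\circ^z,0,0)$, and this solution is within $C_0\tau$ of the centre. Any point of the ball at which the left-hand sides have size at most $e$ is within $C_0e$ of the solution.
\end{lemma}

\begin{proof}
Consider the linear operator
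$$
\mathcal L(W,\alpha,\beta)=\Big(W+IP\ddiv\sum_z\big(B^zW+(\alpha_zB^z+\beta_z\tilde B^z)V_\circ^z\big),\ (\Lambda^zW)_z\Big).
$$
By the Arzel\`a--Ascoli theorem it is a compact perturbation of the identity.

First let $Y=\{0\}$, and restrict all functions to $\T\times\{|y|\le1\}$. Suppose that $\mathcal L(W,\alpha,\beta)=0$. Integration by parts and the equation for $V_\circ$ give $\Lambda(W+IP\ddiv(BW))=0$. Also $\Lambda IP\ddiv(BV_\circ)=-\Lambda V_\circ$ has non-zero first component and zero second component. The second component of $\Lambda IP\ddiv(\tilde BV_\circ)$ is $\frac\pi2\int\tilde B\cdot\nabla|Z|^2\ne0$. Hence $\alpha=\beta=0$.

Extend $W$ to $\R^d$ by $W=-IP\ddiv(BW)$. Its Fourier coefficients in $s$ lie in $H^1$ and satisfy $\mathcal TW_k=-kW_k$. By Lemma \ref{one}, $W$ is a combination of $V_\circ$ and $\pa_sV_\circ$, and $\Lambda W=0$ gives $W=0$. So the restricted operator is injective, and hence invertible.

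For general $Y$, apply this on the unit ball about each $z$. By \eqref{G}, the other centres contribute at most $C_0e^{-D/4}\|(W,\alpha,\beta)\|_\infty$ there. Outside these balls, $W$ is controlled by its values inside, through the first component of $\mathcal L$. Therefore
$$
\|(W,\alpha,\beta)\|_\infty\le C_0\|\mathcal L(W,\alpha,\beta)\|_\infty+C_0\tau\|(W,\alpha,\beta)\|_\infty .
$$
For small $\tau_0$, it follows that $\mathcal L$ has an inverse of norm at most $C_0$.

With $V=\sum_zV_\circ^z+W$, the system \eqref{sys} reads $\mathcal L+\mathcal N=0$. On the ball of radius $R_0\le1$, the remainder $\mathcal N$ has Lipschitz constant at most $C_0(R_0+\tau)$, and $\|\mathcal N(0)\|_\infty\le C_0\tau$. For small $R_0$ and $\tau_0$, the map $-\mathcal L^{-1}\mathcal N$ is a contraction of this ball with constant $1/2$. All assertions follow.
\end{proof}

\medskip\noindent{\bf Parameters.}
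Passing to a subsequence, we assume from now on that $\delta\ge c\eps^{\gamma_p}$ for some $c>0$. Fix an integer $L\ge4$, with $(L/2)^{p-1}\ge2L$ if $p<\infty$. We shall fix a small $\tau$, then $D\ge2a+4$ with $e^{-D/4}\le\tau$, and then a small $c_0>0$. Constants $C$ may depend on these choices.

Two parameters remain free: an integer $N\ge1$ and a small $\theta>0$. Constants $C$ do not depend on $N$, $\theta$ or $\eps$. We write $o(1)$ for a quantity satisfying $\lim_{\theta\to0}\limsup_{\eps\to0}|o(1)|=0$ for each $N$.

Let $K\ge0$ be the least integer for which $v=(L/2)^K$ gives $\kappa\le\theta^2$. Then $v\le\max\{1,L\eps/(\theta^2r)\}$. If $p=\infty$, this shows that $v$ is bounded as $\eps\to0$, and that $v=1$ eventually when $\delta/\eps^2\to\infty$. If $p<\infty$, it shows that
\begin{equation}\label{cost}
v^{p-1}r\le r+(L/\theta^2)^{p-1}\big(\eps^{\gamma_p}/\delta\big)^{(p-2)/2}.
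\end{equation}
Put $\ell_i=DL^i$. For $p<\infty$ we have $rL^K\le2^{-K}v^{p-1}r$, so in all cases $r\ell_K\to0$ as $\eps\to0$. Set
$$
H=(\ell_K/r)^{1/2},\qquad\mu=1/(vr^{d-1}).
$$
Then $H/\ell_K\to\infty$ and $rH\to0$. Note that a divergence of $L^1$ norm $\mu$ in the variable $y$ corresponds to one of norm $1$ in the original variables.

\medskip\noindent{\bf The channels.}
Let $E_K=[0,\lfloor1/(r\ell_K)\rfloor\ell_K]^{d-1}$, divided into cubes of side $\ell_K$. To obtain $E_{i-1}$ from $E_i$, divide each cube of side $\ell_i$ into $L^{d-1}$ equal cubes and keep $2L^{d-2}$ of them, always in the same pattern. Let $X$ be the set of centres of the cubes of $E_0$. It is $D$-separated, $\#X\le\mu$, and
\begin{equation}\label{nbhd}
|\{y':\dist(y',X)\le C\ell_i\}|\le C'\mu(L/2)^i,\qquad0\le i\le K.
\end{equation}

Let $\omega_\ell$ be a standard mollifier on $\R^{d-1}$ of radius $\ell$. Let $\varrho\in(0,\frac12)$ be a constant determined by \eqref{bessel}, to be fixed in Lemma \ref{ref}. Define
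$$
\rho_{-1}=D^{d-1}\sum_{z\in X}\omega_\varrho(\cdot-z),\qquad\rho_i=(2/L)^i\,1_{E_i}*\omega_{\ell_i}\quad(0\le i\le K).
$$
The difference $\rho_{i-1}-\rho_i$ is $(2/L)^i$ times a sum, over the cubes of $E_i$, of rescaled copies of a test function with zero integral. This test function is the same for all $i\ge1$. Hence $\rho_{i-1}-\rho_i=\ddiv_{y'}w_i$, where $w_i$ is supported within $C\ell_i$ of $X$ and $|\nabla^kw_i|\le C_k(2/L)^i\ell_i^{1-k}$.

Let $E^{(j)}$ be the $jC_1\ell_K$-neighbourhood of $E_K$, with $C_1$ so large that all $\rho_i$ and $w_i$ are supported in $E^{(1)}$. For $j=1,2$, let $\zeta_j(y')$ be a cutoff at scale $\ell_K$, equal to $1$ on $E^{(j)}$ and supported in $E^{(j+1)}$. Put $\eta=v\rho_K+1-\zeta_2$. This function vanishes on $E^{(2)}\setminus E^{(1)}$, and it equals $1$ at distance more than $C\ell_K$ from $\pa E_K$. Take an even $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
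$$
A_0=\sum_{i=0}^K\Big(\psi_0(y_1/\ell_i)(\rho_{i-1}-\rho_i),\ -\ell_i^{-1}\psi_0'(y_1/\ell_i)w_i\Big),\qquad A=v^{-1}\eta\,e_1+A_0.
$$
Both fields are divergence free and bounded in $C^2$ by a constant $C$. For $y'\in E^{(2)}$ the sum telescopes, and we find
\begin{equation}\label{funnel}
\begin{gathered}
A=\rho_{-1}e_1\quad\text{if }|y_1|\le D,\\
\dist(y',X)\le C|y_1|\quad\text{if }|y_1|\ge D\text{ and }A(y)\ne0.
\end{gathered}
\end{equation}
Indeed, for $\ell_i\le|y_1|\le\ell_{i+1}$ only $\rho_{i-1}$, $\rho_i$ and $w_i$ remain.

We place $2N$ copies of this structure at $y_1=z_k:=k/(2Nr)$, $0\le k<2N$. Let $\zeta>0$ be a Schwartz function equal to $1$ on $[-1,2]^d$, and let $\eta_1(y_1)=1-\sum_k\psi_0((y_1-z_k)/H)$. Define $S^0=c_0A\sin\lambda$ and
$$
S=c_0\zeta(ry)\frac{\eta(y')}v\Big(e_1\sin\lambda+\eta_1(y_1)\sum_{j=2}^de_j\sin j\lambda\Big)+c_0\sum_kA_0(y-z_ke_1)\sin\lambda .
$$
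We fix $c_0$ so that $S^0$ and $S$ have $C^2$ norm at most $\tau$. Let $Y_k=\{z_k\}\times X$ and $Y=\bigcup_kY_k$. For small $\eps$, we have $S=S^0(\cdot-z_ke_1,\cdot)$ within distance $H$ of $Y_k$.

\begin{lemma}[The reference solution]\label{ref}
Let $(V^0,\alpha^0,\beta^0)$ solve \eqref{sys} for the centres $Y_0$, the flux $S^0$ and $\kappa=0$. If $\varrho$ and $\tau$ are small enough, depending only on $d$, then
$$
\beta^0=0,\quad V^0(s+\pi)=-V^0(s),\quad|V^0|\le C_0e^{-\dist(y,Y_0)/2},\quad\|V^0\|^2\le C\mu .
$$
Moreover, $V^0$ is smooth in $y$ and uniformly bounded in $C^2$. There is a smooth function $\Gamma(y')$, uniformly bounded in $C^2$, such that $|\Gamma-a|\le1$, $\Gamma=a$ where $\dist(y',X)\ge1$, and
\begin{equation}\label{zero}
\overline{\cos V^0}\,(\Gamma(y'),y')=0\quad\text{if }\dist(y',X)\le\varrho .
\end{equation}
\end{lemma}

\begin{proof}
Since $S^0$ is odd in $\lambda$, the map $V\mapsto-V(\cdot+\pi)$ preserves the system and the ball in Lemma \ref{many}. Next, the first components of $A$ and $B$ are even in $y_1$ and their other components are odd, while $\tilde B$ has the opposite parities. Also $V_\circ(-s,-y_1,y')=V_\circ(s,y)$. So the map $(V,\alpha,\beta)\mapsto(V(-s,-y_1,y'),\alpha,-\beta)$ preserves the system and the ball too. Uniqueness gives the first two claims.

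Since $|S^0|\le\tau|\lambda|$, the bounded function $w=\sup_s|V^0|$ satisfies
$$
w\le C_0e^{-\dist(\cdot,Y_0)/2}+C_0\tau|\nabla G|*w.
$$
Iterating and using \eqref{G}, we obtain the decay. Hence the flux in \eqref{sys} has squared $L^2$ norm at most $C\mu$, which gives the $H^1$ bound.

The mapping properties of $P\ddiv$ show that $V^0$ is smooth in $y$ and bounded by $C_0$ in $C^{5/2}$. On the unit ball about $z+ae_1$, $z\in Y_0$, we have $|V^0-V_\circ^z|\le C_0\tau$. By interpolation, this difference is at most $C_0\tau^{1/2}$ in $C^1$. By \eqref{bessel} and the implicit function theorem, $\overline{\cos V^0}$ therefore vanishes on a graph over a disc of fixed radius $2\varrho$ about each point of $X$, with uniform $C^2$ bounds. We join these graphs to the constant $a$ by cutoffs.
\end{proof}

\medskip\noindent{\bf The jumps.}
Let $\md(y')$ be a regularized distance \cite[Ch.~VI]{St}, comparable to $1+\dist(y',X)$, with $|\nabla\md|\le C$ and $|\nabla^2\md|\le C/\md$. On $E^{(2)}$ we have $\md\le C\ell_K$, and \eqref{nbhd} gives
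\begin{equation}\label{mink}
\int_{E^{(2)}}\md^{-1}\,dy'\le C\sum_{i=0}^K\mu(L/2)^iL^{-i}\le C\mu .
\end{equation}
Let $\psi_1$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set
$$
m(y)=2\pi\zeta_1(y')\sum_{k=0}^{2N-1}(-1)^k\psi_1\Big(\frac{y_1-z_k-\Gamma(y')}{\theta\,\md(y')}\Big).
$$
For small $\theta$, this function is constant on the unit ball about each point of $Y$.

In the layers $\{|y_1-z_k-\Gamma|\le\theta\md,\ y'\in E^{(2)}\}$ we have $|\nabla m|^2+|\nabla^2m|\le C(\theta\md)^{-2}$. Outside them, this quantity is at most $C\ell_K^{-2}$ and is supported in a set of measure $C\ell_Kr^{1-d}$. By \eqref{mink} and $\ell_K\ge v$,
\begin{equation}\label{m}
\|\nabla m\|_2^2+\|\Delta m\|_1\le CN\mu/\theta,\qquad\kappa|\nabla m|\le C\theta .
\end{equation}

Let $\Sigma$ be the part of the layers where $\dist(y',X)\le\varrho$. Then $|\Sigma|\le CN\theta\mu$, and $\Sigma$ meets every unit ball in measure at most $C\theta$. We claim that, for small $\theta$ and $\eps$,
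\begin{equation}\label{per}
S(y,m(y)+\lambda)=S(y,\lambda)\quad\text{for }y\notin\Sigma .
\end{equation}
In the $k$th layer, $S=S^0(\cdot-z_ke_1,\cdot)$. Suppose that $S(y,\cdot)\ne0$ there. If $|y_1-z_k|\ge D$, then \eqref{funnel} gives $|y_1-z_k|\le a+1+C\theta|y_1-z_k|$, which is impossible. So $|y_1-z_k|<D$, and $y\in\Sigma$ by \eqref{funnel}. Outside the layers, either $m\in\{0,2\pi\}$, or $y'\in E^{(2)}\setminus E^{(1)}$ and $S=0$. Since $S$ is $2\pi$-periodic in $\lambda$, the claim follows.

Now let $(V,\alpha,\beta)$ be the solution of \eqref{sys} for the centres $Y$, the flux $S(y,m(y)+\lambda)$ and the viscosity $\kappa$. The operator $1+\kappa I(1-P)$ is inverted by a Neumann series in $H^1$ and in every H\"older space. Also $\sup_\lambda|S|\in L^2$. Hence $V$ is smooth in $y$ and belongs to $C^1(\T;H^1)$. Put $U=m+V$ and
\begin{equation}\label{F}
\begin{gathered}
F(y,\lambda)=S(y,\lambda)+\sum_{z\in Y}\big((1+\alpha_z)B^z+\beta_z\tilde B^z\big)(\lambda-m(z))+F_0(y),\\
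F_0=\kappa\nabla m-\overline{S(y,U)}.
\end{gathered}
\end{equation}
Then $\overline{F(y,U)}=\kappa\nabla m$, and both equations in \eqref{split} hold exactly. It remains to show that the terms added to $S$ have small divergence.

\begin{lemma}\label{small}
We have $\max_z|\beta_z|=o(1)$, $\|V\|\le(CN+o(1))\mu^{1/2}$, and
$$
\|\overline{S(\cdot,U)}\|_1+\|\ddiv F_0\|_1=o(1)\mu .
$$
\end{lemma}

\begin{proof}
Let $V^1=\sum_kV^0(\cdot,\cdot-z_ke_1)$, and repeat $\alpha^0$ on each $Y_k$. Adding the equations of the translates gives
$$
V^1+IP\ddiv\Big(\sum_{z\in Y}(1+\alpha_z^0)B^zV^1+S(y,m+V^1)-\mathcal R\Big)=0 .
$$
Recall that $S$ agrees with the $k$th translate of $S^0$ within distance $H$ of $Y_k$. By \eqref{per} and the decay of $V^0$,
$$
|\mathcal R|\le C1_\Sigma+CNe^{-H/4}e^{-\dist(y,Y)/4}.
$$
Thus $\sup_s\|\mathcal R\|_2^2=o(1)\mu$. By \eqref{G} and the local smallness of $\Sigma$, we also have $\sup|P\ddiv\mathcal R|=o(1)$. The triple $(V^1,\alpha^0,0)$ is within $C_0\tau+o(1)$ of the centre of the ball in Lemma \ref{many}, and it solves \eqref{sys} up to $o(1)$. For small $\tau$, that lemma gives
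\begin{equation}\label{close}
\sup|V-V^1|+\max_z\big(|\alpha_z-\alpha^0_z|+|\beta_z|\big)=o(1).
\end{equation}
Subtract the equations for $V$ and $V^1$. Use \eqref{close} on the unit balls about $Y$, and the Lipschitz bound for $S$. This yields
$$
\|V-V^1\|\le o(1)\mu^{1/2}+C_0\tau\|V-V^1\|+C_0\kappa\|V^1\|.
$$
As $\|V^1\|\le CN\mu^{1/2}$, we get $\|V-V^1\|=o(1)\mu^{1/2}$, and the bound for $V$ follows.

Outside $\Sigma$, by \eqref{per}, $\overline{S(y,U)}$ is a combination of the functions $\overline{\sin jV}$, with coefficients bounded in $C^1$. Let $\Psi_j(\lambda)=\sin j\lambda-j\lambda$. Since $\overline V=0$ and $V^1(s+\pi)=-V^1(s)$,
$$
\overline{\sin jV}=\overline{\Psi_j(V)-\Psi_j(V^1)}.
$$
Now $|\Psi_j'(\lambda)|\le C|\lambda|$ and $|\Psi_j''|\le C$. So the $W^{1,1}$ norm of this function is at most $C(\|V\|+\|V^1\|)\|V-V^1\|=o(1)\mu$.

On $\Sigma$ we have $S=c_0\rho_{-1}(y')e_1\sin\lambda$, so
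$$
\ddiv\overline{S(y,U)}=c_0\rho_{-1}\Big(\pa_1m\,\overline{\cos(m+V)}+\overline{\cos(m+V)\,\pa_1V}\Big).
$$
In the $k$th layer, by \eqref{close}, we may replace $V$ in $\overline{\cos(m+V)}$ by the $k$th translate of $V^0$, with error $o(1)$. Since $\overline{\sin V^0}=0$, what remains is $\cos m$ times the translate of $\overline{\cos V^0}$. This is $O(\theta)$ on $\Sigma$ by \eqref{zero}. As $\int_\Sigma|\pa_1m|\le CN\mu$, the first term has $L^1(\Sigma)$ norm $o(1)\mu$. The second has norm at most $C|\Sigma|^{1/2}\|V\|=o(1)\mu$.

Finally, $\int_\Sigma|\overline{S(y,U)}|\le|\Sigma|=o(1)\mu$, and $\kappa\|\Delta m\|_1\le CN\theta\mu$ by \eqref{m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{many}, $|U|\le R$ for some $R\ge2\pi$ depending only on $d$. Let $\psi=1$ on $[-R,R]$, and $\psi(\lambda)=1-\exp(-e^{-\lambda^2}/(\lambda^2-R^2))$ elsewhere. This is a positive Schwartz function. Define
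\begin{gather*}
\mff(\mx,\lambda)=c_0\zeta(\mx)\psi(\lambda)(\sin\lambda,\sin2\lambda,\dots,\sin d\lambda),\\
\mff_\eps(\mx,\lambda)=v\,\psi(\lambda)F(\mx/r,\lambda),\qquad u_\eps(t,\mx)=U(vt/r,\mx/r).
\end{gather*}
Then $u_\eps$ solves \eqref{vc} with $u_0^\eps=u_\eps(0)$. The flux $\mff$ is non-degenerate. Indeed, for $(\xi_0,\xi)\ne0$, the function $\xi_0+\xi\cdot\pa_\lambda\mff$ is analytic in $\lambda$ and not identically zero on each component of $\R\setminus\{\pm R\}$.

Fix $N$ and a sufficiently small $\theta$, and let $\eps\to0$. We collect three facts.

(a) \emph{The solutions.} Let $\Omega_N=\bigcup_{k=0}^{N-1}[\frac kN,\frac{2k+1}{2N}]\times[0,1]^{d-1}$. Since $r^d\mu\le r$, Lemma \ref{small} and \eqref{m} give
$$
\sup_t\big(\|u_\eps(t)-2\pi1_{\Omega_N}\|_2^2+\delta\|\nabla u_\eps(t)\|_2^2\big)\to0 .
$$

(b) \emph{The size of the flux.} The first term of $S$ contributes at most $C\zeta$ to $b_\eps$, and its contribution to $\mff_\eps$ converges to $\mff$ in $L^1$. The remaining terms are the copies of $A_0$, the oscillators and $F_0$. They contribute at most $v\,b^1(\mx/r)$ to $b_\eps$, where
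$$
b^1=C\Big(\sum_k|A_0(\cdot-z_ke_1)|+1_{\{\dist(\cdot,Y)\le1\}}+\kappa|\nabla m|+|\overline{S(\cdot,U)}|\Big)\le C.
$$
Let $p<\infty$. By \eqref{nbhd} and the choice of $L$, the $p$th power of the $L^p$ norm of the $i$th term of $A_0$ is at most
$$
C(2/L)^{ip}\,\mu(L/2)^i\,L^i\le C2^{-i}\mu .
$$
Together with \eqref{m} and Lemma \ref{small}, this gives $\|b^1\|_p^p\le CN\mu$. Hence
\begin{equation}\label{bp}
\|v\,b^1(\cdot/r)\|_p^p\le CNv^{p-1}r\quad(p<\infty),\qquad\|v\,b^1(\cdot/r)\|_\infty\le Cv .
\end{equation}
By \eqref{cost} and the bound on $v$ preceding it, $(b_\eps)$ is bounded in $L^p$. Moreover, $v\,b^1(\cdot/r)\to0$ in $L^1$. Indeed, the part coming from $\overline{S(y,U)}$ has $L^1$ norm at most $Cvr^d\mu=Cr$. The other parts are bounded in $L^p$ and supported in a set of measure at most $CNr\ell_K\to0$. So (C1) and (C3) hold.

(c) \emph{The divergence.} By \eqref{F}, $|g_\eps|\le(g_\eps'(\mx)+g_\eps''(\mx))e^{-|\lambda|}$, where $g_\eps'$ comes from $S$ and $g''_\eps$ from the added terms. The divergence of $S$ involves only derivatives of $\zeta$ and $\eta$. Hence $\|g_\eps'\|_1\le C$, and $g'_\eps$ eventually vanishes on each compact subset of $\Omega=(-1,2)\times(0,1)^{d-1}$. By Lemma \ref{small},
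$$
\|g_\eps''\|_1\le C\mu^{-1}\Big(\sum_z|\beta_z|+\|\ddiv F_0\|_1\Big)=o(1).
$$

To prove (ii), take $N=1$. By (a)--(c), the family is $p$-admissible, its data are as required, and $u_\eps\to u=2\pi1_{\Omega_1}$. This is a weak solution because $\mff(\mx,0)=\mff(\mx,2\pi)=0$. On $\Omega\times\R$ we have $g=0$, and by (c) we can choose $\theta$ so that $\sigma(\Omega\times\R)\le c_0$. On $\{0\}\times(0,1)^{d-1}$, for $0<\lambda<2\pi$, the left-hand side of \eqref{ent} is a surface measure with density $-2c_0\sin\lambda$. Its mass over $\pi<\lambda<2\pi$ is $4c_0$ per unit time. So \eqref{ent} fails.

To prove (i), pass to a subsequence along which $\delta/\eps^{\gamma_p}\to\infty$. For fixed $N$ and $\theta$, we then have $v^{p-1}r\to0$ if $p<\infty$, and $v=1$ eventually if $p=\infty$. For each $N$, choose first $\theta$ and then $\eps_N<1/N$ so small that the following hold at $\eps=\eps_N$:
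\begin{itemize}
\item $\|g_\eps''\|_1\le1$;
\item $\|b_\eps\|_1+\|b_\eps\|_p\le C$, which is possible by \eqref{bp};
\item $\|\mff_\eps-\mff\|_{L^1(\R^d\times(-N,N))}$ and the quantity in (a) are at most $1/N$.
\end{itemize}
Since $C$ is independent of $N$, the resulting family is $p$-admissible with limit flux $\mff$, and $|u_{\eps_N}|\le R$. The functions $2\pi1_{\Omega_N}$ converge weakly to $\pi1_{[0,1]^d}$ but stay at $L^1$ distance $\pi$ from it. Hence $(u_{\eps_N})$ has no limit point in $L^1_{loc}$.
\end{proof}

\end{document}
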